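\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Elliptic systems in three variables]{Spaces of elliptic systems in
three variables and their homotopy classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
I.~M.~Gelfand \cite{gelfand} asked for the connected components of the space
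of elliptic systems of differential equations of a given size and order. The
answer is known for two independent variables. For more variables it is
customary to pass to pseudodifferential operators, which leaves the original
question about polynomial symbols unanswered.

We solve this problem for all systems with complex coefficients in three
variables. The space of scalar elliptic symbols of any even order is homotopy
equivalent to a circle; in other words, the complex plane curves of a given
even degree without real points form a contractible space. The space of
elliptic systems of any Douglis--Nirenberg type is connected or empty. For real
coefficients we classify the first-order systems of any size and the systems of
two equations of any given order.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $S_d$ the space of complex homogeneous polynomials ({\em forms}) of
degree $d$ in $\xi=(\xi_1,\xi_2,\xi_3)$. The principal symbol of a system of $N$
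linear differential equations with constant coefficients for $N$ functions in
$\R^3$ is a square matrix $A(\xi)$ of such forms. If the size of $A$ and the
degrees of its entries are fixed, these matrices form a vector space. Its {\em
discriminant} consists of the matrices such that $\det A(\xi)=0$ for some real
$\xi\ne0$. All other matrices are called {\em elliptic}.

The problem of homotopy classification, posed by I.~M.~Gelfand \cite{gelfand}
for any number of variables, is to find the connected components of the set of
elliptic matrices. In two variables forms split into linear factors, and the
problem was solved, in growing generality, by B.~Bojarski \cite{bojarski},
P.~A.~Frolov \cite{frolov}, and Le Khyu Zien and V.~I.~Shevchenko \cite{LS}. If
polynomials are replaced by arbitrary continuous homogeneous functions, as in
index theory \cite{AS}, it becomes a standard question of topology. This gives
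invariants of differential systems, but does not show that they are complete: a
polynomial approximation of a continuous homotopy raises the order. For work on
the multidimensional problem see, e.g., \cite{shevchenko}, \cite{yan},
\cite{uss}. As far as I know, complete answers for differential systems in three
variables were available only for special classes of small size and order, such
as the analogs of the Cauchy--Riemann system considered in \cite{uss}.

A single complex elliptic form is the same thing as two real forms without
common real zeros. Spaces of $p$ real forms of degree $d$ in $\R^n$ without
common zeros have been studied by resolving the discriminant. For $p>n$ they
approximate the corresponding spaces of continuous maps in a range of homology
groups growing with $d$, see \cite{KY}, \cite{vstable}. Our case $p=2$, $n=3$ is
not covered by this theory: here the discriminant even has interior points. For
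$d=2$, V.~A.~Vassiliev \cite{vquad} found that its complement has the rational
cohomology of a circle.

We prove that in three variables
\begin{enumerate}
\item the space of complex elliptic forms of any even degree is homotopy
equivalent to a circle;
\item any two complex elliptic systems of the same size and the same orders are
homotopic;
\item for any $N$ divisible by $4$, the real first-order elliptic systems of $N$
equations form exactly four components.
\end{enumerate}
The second statement is a complete solution of Gelfand's problem for complex
systems in three variables. For real systems our solution is partial; the
remaining questions are listed in \S~\ref{problems}.

\section{Elliptic forms and elliptic matrices}
\label{results}

Let $V_d\subset S_d$ be the space of real forms; both spaces are zero for $d<0$.
Set $q=\xi_1^2+\xi_2^2+\xi_3^2$. A form $f$ of even degree $d$ will be identified
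with the function $f/q^{d/2}$ on $\RP^2$. Denote by $\E_d\subset S_d$ the open
set of forms without zeros in $\R^3\sm0$. For odd $d$ it is empty by the
Borsuk--Ulam theorem.

\begin{theorem}
\label{scalar}
For any even $d\ge0$ the space $\E_d/\C^*$ of complex plane curves of degree $d$
without real points is contractible. The inclusion $\C^*q^{d/2}\subset\E_d$ is a
homotopy equivalence.
\end{theorem}

Thus $\E_d$ is homotopy equivalent to the space of all continuous maps
$\RP^2\to\C^*$, without any stabilization.
\medskip

{\sc Example.} For $k\ge3$ and large real $c$, the values of the elliptic form
$f=(q+ic(\xi_1^2-\xi_2^2))^k$ meet every ray in $\C^*$. Hence no segment joining
$f$ with a multiple of $q^k$ lies in $\E_{2k}$.
\medskip

Following \cite{DN}, define a {\em type} of size $N$ as a pair of vectors
$s,t\in\Z^N$. Set $m_{ij}=s_i+t_j$, and call $d=\sum_i m_{ii}$ the {\em degree} of
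the type. Let $\M(s,t)$ be the space of matrices $A$ with $A_{ij}\in
S_{m_{ij}}$. The space of elliptic matrices $\E(s,t)$ is the preimage of $\E_d$
under the map
\begin{equation}
\label{det}
\det:\M(s,t)\to S_d .
\end{equation}

A type is {\em decomposable} if the matrix $(m_{ij})$ has an $a\times b$
submatrix of negative numbers with $a,b\ge1$ and $a+b=N$. After a permutation of
rows and columns, all matrices of such a type are block triangular. Then
$\E(s,t)$ is the product of a vector space and the similar spaces for the two
diagonal blocks. So any type reduces to indecomposable ones.

\begin{theorem}
\label{systems}
For any type, the space $\E(s,t)$ is connected or empty. For an indecomposable
type it is non-empty if and only if $d$ is even and non-negative.
\end{theorem}

{\sc Example.} Let all $m_{ij}$ be equal to $m\ge0$. If $m$ is even, any elliptic
matrix is homotopic to the scalar matrix $q^{m/2}$. If $m$ is odd, then $N$ must
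be even, and any elliptic matrix is homotopic to the direct sum of $N/2$ copies
of
$$
q^{(m-1)/2}\begin{pmatrix}\xi_3&\xi_1-i\xi_2\\ \xi_1+i\xi_2&-\xi_3\end{pmatrix}.
$$

{\sc Corollary.} {\em On a Riemannian $3$-manifold $M$, any complex scalar
elliptic differential operator of order $2k$ is homotopic, through such
operators, to $u\Delta^k$ for some function $u:M\to S^1$. The homotopy classes
are in one-to-one correspondence with $H^1(M,\Z)$. In a contractible domain of
$\R^3$, any two complex elliptic systems of the same type, with variable
coefficients, are homotopic.}
\medskip

Indeed, the lower terms can be removed linearly. A scalar elliptic symbol is a
section of a bundle over $M$ with fiber $\E_{2k}$, and by Theorem~\ref{scalar}
this bundle is fiberwise homotopy equivalent to its trivial subbundle with fiber
$\C^*q^k$. The last assertion follows from Theorem~\ref{systems}.

Finally, let $\RR(N,m)$ be the space of elliptic $N\times N$ matrices with all
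entries in $V_m$.

\begin{theorem}
\label{real}
a) For even $m\ge0$ the space $\RR(2,m)$ has two components, each homotopy
equivalent to a circle. For odd $m$ it is empty.

b) The space $\RR(N,1)$ has exactly four components if $N$ is divisible by $4$,
and is empty otherwise. The group $GL(N,\R)\times GL(N,\R)$, acting by left and
right multiplications, permutes these components transitively.
\end{theorem}

So, up to the signs of one equation and of one unknown function, every real
first-order elliptic system in $\R^3$ with constant coefficients is homotopic to
a direct sum of Moisil--Teodorescu systems. (The symbol of the latter system is
the multiplication by the quaternion $\xi_1{\bf i}+\xi_2{\bf j}+\xi_3{\bf k}$.)
The divisibility condition in b) is classical.

\section{Signs on real plane curves}
\label{signs}

In this section and the next one, $d\ge0$ is even. Denote by $Z(Q)\subset\RP^2$
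the set of real zeros of a real form $Q$. An elliptic form $P+iQ$, where $P,Q\in
V_d$, defines the continuous function $\sigma=\sgn P$ on $Z(Q)$. The forms $P$
corresponding to a given pair $(Q,\sigma)$ constitute a convex set. We show that
this set is never empty, however singular the curve $Q=0$ may be.

\begin{proposition}
\label{realize}
For any $Q\in V_d$ and any continuous function $\sigma:Z(Q)\to\{\pm1\}$ there is
a form $P\in V_d$ such that $\sigma P>0$ on $Z(Q)$.
\end{proposition}

The obstructions to the existence of $P$ are linear relations among the values
of forms at finitely many points, cf.\ \cite{blekherman}. We exclude them by
following the sign of a real differential along the ovals, a device familiar
from the theory of separating morphisms \cite{KS}, \cite{orevkov}.

\begin{lemma}
\label{residue}
Let $F\in V_{d+2}$ define a non-singular curve $C\subset\CP^2$, and let $X\subset
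Z(F)$ be a non-empty finite set. Let $a_x$, $x\in X$, be non-zero real numbers,
having equal signs at any two points of the same component of $Z(F)$. Then
$\sum_{x\in X}a_xP(x)\ne0$ for some $P\in V_d$.
\end{lemma}

{\em Proof.} Suppose that this sum vanishes for all $P\in V_d$, and hence for all
$P\in S_d$. Let $D$ be the divisor cut on $C$ by $q^{d/2}$. It has degree $d(d+2)$
and contains no real points. The space $H^0(C,\OO(D))$ consists of the functions
$P/q^{d/2}$, $P\in S_d$. Consider the exact sequence
$$
0\to K_C(-D)\to K_C(X-D)\stackrel{\rm res}{\longrightarrow}\C^X\to0 .
$$
By Serre duality, its connecting homomorphism takes values in $H^0(C,\OO(D))^*$
and sends $(a_x)$ to the functional given by our sum. Therefore there is a
meromorphic $1$-form $\omega$, vanishing on $D$, whose only poles are simple poles
at the points $x\in X$ with residues $a_x$. Averaging $\omega$ with its conjugate,
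we may assume that it is real.

Take an oval of $Z(F)$ containing $r>0$ points of $X$, and write
$\omega=w(u)\,du$ in a real parameter $u$ on it. Near a pole,
$w(u)=a_x/(u-u_x)+O(1)$. Since these $a_x$ have the same sign, $w$ tends to
infinities of opposite signs at the two ends of each of the $r$ arcs between the
poles. So each arc contains a zero of $\omega$. Altogether $\omega$ has at least
$\deg D+|X|$ zeros and exactly $|X|$ poles. Hence $\deg K_C\ge d(d+2)$, whereas
$\deg K_C=(d-1)(d+2)$. \quad $\Box$
\medskip

{\em Proof of Proposition \ref{realize}.} If $Q=0$, then $\sigma$ is constant and
we take $P=\sigma q^{d/2}$. Let $Q\ne0$, and suppose that $P$ does not exist. Then
the convex hull of the compact set of functionals $P\mapsto\sigma(x)P(x)$, $x\in
Z(Q)$, contains the origin of $V_d^*$. Thus there are a non-empty finite set
$X\subset Z(Q)$ and numbers $a_x$ with $\sigma(x)a_x>0$ such that
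\begin{equation}
\label{relation}
\sum_{x\in X}a_xP(x)=0\qquad\mbox{for all }P\in V_d .
\end{equation}
Choose $X$ as small as possible; clearly $|X|\ge2$. Then (\ref{relation}) is, up
to a factor, the only linear relation among the values of forms of degree $d$ on
$X$. Indeed, subtracting from it a suitable multiple of any other relation, we
could kill some but not all of the coefficients without changing the signs of
the remaining ones.

It follows that the values of forms of degree $d+1$ on $X$ are independent.
Namely, represent the points of $X$ by unit vectors, and let $(b_x)$ be a relation
in degree $d+1$ with $b_y\ne0$. Take a real linear form $\ell$ which vanishes at
some point of $X$ but not at $y$. Then $(b_x\ell(x))$ is a non-zero relation in
degree $d$ which is not proportional to (\ref{relation}), a contradiction.

So the ideal sheaf ${\mathcal I}_X$ on $\CP^2$ satisfies $H^1({\mathcal
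I}_X(d+1))=0$; also $H^2({\mathcal I}_X(d))=H^2(\OO(d))=0$. By the
Castelnuovo--Mumford lemma \cite[Lecture~14]{mumford}, the sheaf ${\mathcal
I}_X(d+2)$ is generated by its global sections. A general curve of degree $d+2$
through $X$ is therefore non-singular at the points of $X$, and by Bertini's
theorem also outside $X$. The real members of this linear system are Zariski
dense in it. Hence there are forms $F\in V_{d+2}$, arbitrarily close to $qQ$, which
vanish on $X$ and define non-singular complex curves.

Choose disjoint open neighborhoods $U_\pm\subset\RP^2$ of the compact sets
$\sigma^{-1}(\pm1)$. If $F$ is close enough to $qQ$, then $Z(F)\subset U_+\cup U_-$,
so every component of $Z(F)$ lies in one of these neighborhoods. Now
(\ref{relation}) contradicts Lemma~\ref{residue}. \quad $\Box$

\begin{proposition}
\label{family}
Let $Q_b\in V_d$ depend continuously on a point $b$ of a metrizable space $T$. Let
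$\sigma$ be a continuous function with values $\pm1$ on the set ${\mathcal
Z}=\{(b,x)\in T\times\RP^2: Q_b(x)=0\}$. Then there is a continuous family $P_b\in
V_d$ such that $\sigma(b,x)P_b(x)>0$ on ${\mathcal Z}$.
\end{proposition}

{\em Proof.} Proposition~\ref{realize} gives a suitable form for each $b$. Since
$\RP^2$ is compact, the same form is suitable for all nearby $b$. The condition on
$P_b$ is convex, so these local solutions can be glued by a partition of unity.
\quad $\Box$

\section{Proof of Theorem \protect\ref{scalar}}
\label{proofone}

By Proposition~\ref{family}, we may deform the curve $Z(Q)$ arbitrarily, provided
that its components with opposite signs never meet. We shall include $Q$ in a new
pencil without real base points and run around this pencil several times. The
pencil is chosen so that the original components disappear without meeting
components of the opposite sign, while all the new ones can be given the sign
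$+$.

Fix $x_0\in\RP^2$ and set $\E'=\{f\in\E_d:f(x_0)=1\}$, so that
$\E_d=\C^*\times\E'$. Since $\E'$ is a retract of $\E_d$, it suffices to show that
the inclusion $\E'\to\E_d$ is homotopic to a constant map.

\subsection{Folding the argument.}

The group $\pi_1(\RP^2)$ is finite. Hence any $f\in\E'$ can be written uniquely as
$f=|f|e^{i\theta}$, where $\theta:\RP^2\to\R$ is continuous and $\theta(x_0)=0$. The
function $\theta$ is continuous on $\E'\times\RP^2$. Set
$$
Q=\im f,\qquad \theta^*=\max(\theta,\pi-\theta).
$$
Then $Q=|f|\sin\theta^*$, so that $\cos\theta^*=\pm1$ on $Z(Q)$. By
Proposition~\ref{family} there is a form $R\in V_d$, depending continuously on
$f\in\E'$, such that $R\cos\theta^*>0$ on $Z(Q)$. Put $h=R+iQ$.

The function $he^{-i\theta^*}$ takes no values in $(-\infty,0]$. Indeed, let
$h=-ce^{i\theta^*}$ at some point, with $c\ge0$. The imaginary parts give
$(|f|+c)\sin\theta^*=0$. So this point belongs to $Z(Q)$, and there
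$R\cos\theta^*=-c\le0$, which is impossible. Therefore $h=|h|e^{i\psi}$, where
$\psi$ is a continuous function on $\E'\times\RP^2$ with $|\psi-\theta^*|<\pi$. It
has two properties:
\begin{equation}
\label{psi}
\psi=\theta^*\ \mbox{ on }Z(Q);\qquad\qquad
\theta\ne\pi/2\ \mbox{ wherever }\psi\ge\pi .
\end{equation}
The first one holds by the choice of $R$. To prove the second, note that at a
point with $\theta=\pi/2$ we have $Q>0$ and $|\psi-\pi/2|<\pi$, whence
$0<\psi<\pi$.

\subsection{Rotating the pencil.}

Let $\mu(f)$ be the maximum of $\psi$ on $\RP^2$. It is continuous in $f$, and
$\mu(f)\ge\psi(x_0)=\pi$. For $(f,\tau)\in\E'\times[0,1]$ consider the form
$$
Q_{f,\tau}=\im\bigl(e^{-i\tau\mu(f)}h\bigr)=|h|\sin(\psi-\tau\mu(f))\in V_d .
$$
On the set ${\mathcal Z}=\{(f,\tau,x):Q_{f,\tau}(x)=0\}$ the continuous function
$j=(\psi-\tau\mu(f))/\pi$ takes integer values. Define
$$
\sigma=\begin{cases}
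1&\mbox{if } j\le0,\\
(-1)^j\sgn(\theta-\pi/2)&\mbox{if } j\ge1.
\end{cases}
$$
If $j\ge1$, then $\psi\ge\pi$. So by (\ref{psi}), $\sigma$ is a continuous function
${\mathcal Z}\to\{\pm1\}$. Proposition~\ref{family} provides forms $P_{f,\tau}$ with
these signs, and thus a homotopy
$$
\E'\times[0,1]\to\E_d,\qquad (f,\tau)\mapsto P_{f,\tau}+iQ_{f,\tau}.
$$

Let $\tau=0$. Then $Q_{f,0}=Q$, and on $Z(Q)$ we have $j\pi=\theta^*\ge\pi/2$, so
that $j\ge1$. If $\theta>\pi/2$, then $\theta=j\pi$; if $\theta<\pi/2$, then
$\theta=(1-j)\pi$. In both cases $\sigma=\cos\theta=\sgn\re f$. Hence the segment
joining $f$ with $P_{f,0}+iQ$ lies in $\E_d$.

Let $\tau=1$. Then $j\le0$ and $\sigma=1$ on the whole of $Z(Q_{f,1})$. Hence the
broken line with vertices $P_{f,1}+iQ_{f,1}$, $q^{d/2}+iQ_{f,1}$ and $q^{d/2}$ lies
in $\E_d$.

Together these deformations contract $\E'$ within $\E_d$ to the point $q^{d/2}$.
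\quad $\Box$

\section{Fibers of the determinant map and proof of Theorem
\protect\ref{systems}}
\label{prooftwo}

\begin{proposition}
\label{irred}
For any indecomposable type of degree $d\ge0$, the map (\ref{det}) is dominant
and its general fiber is irreducible.
\end{proposition}

The dominance is a theorem of L.~Chiantini and J.~Migliore \cite{CM}, and the two
reductions of types used below also occur in their proof. We need the
irreducibility, and for this we prove a sharper form of the dominance.

\subsection{Ideals of cofactors.}

Denote by $I(A)$ the homogeneous ideal generated by all minors of order $N-1$ of
$A$; for $N=1$ it is the unit ideal. The image of the differential of the map
(\ref{det}) at the point $A$ is the graded piece $I(A)_d$.

Let the type be indecomposable and $N\ge2$. Order it so that $s_1\le\dots\le s_N$
and $t_1\ge\dots\ge t_N$. Then $m_{i,i+1}\ge0$ for $i<N$: otherwise the first $i$
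rows and the last $N-i$ columns would form a negative submatrix. Therefore
\begin{equation}
\label{hess}
m_{ij}\ge0\quad\mbox{for all } j\le i+1 .
\end{equation}

{\em First reduction.} Suppose that some $m_{ij}$ is zero. Deleting the $i$-th row
and the $j$-th column, we get a type of size $N-1$ and the same degree. It is
again indecomposable. Indeed, suppose that it has a negative $a\times b$ submatrix
with $a+b=N-1$, whose greatest element is $s_k+t_l$. Since
$(s_i+t_l)+(s_k+t_j)<0$, this submatrix remains negative after adding either the
$i$-th row or the $j$-th column, which is impossible.

If the constant $A_{ij}$ is not zero, the elimination of the $i$-th row and the
$j$-th column gives a matrix $A^\flat=(A_{kl}-A_{kj}A_{il}/A_{ij})$ of the smaller
type, and
\begin{equation}
\label{schur}
\det A=\pm A_{ij}\det A^\flat,\qquad I(A)=I(A^\flat).
\end{equation}
The constant $A_{ij}\in\C^*$, the other entries of its row and column, and the
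matrix $A^\flat$ are independent coordinates on the set $\{A_{ij}\ne0\}$.
\medskip

{\em Second reduction.} Suppose that no $m_{ij}$ is zero. Then the inequalities
(\ref{hess}) are strict, and $d\ge2$. Replacing $s_N$ by $s_N-1$, we do not change
the set of negative $m_{ij}$, and so we get an indecomposable type of degree $d-1$.
Write matrices of the original type as $(B;r)$, where $r$ is the last row and $B$
consists of the other rows, and matrices of the lowered type as $(B;r')$.

Let $v_j\in S_{d-m_{Nj}}$ be the cofactors of the last row. They depend only on
$B$, and $\det(B;r)=\sum r_jv_j$. Denote by $Z_B\subset\CP^2$ the set of their
common zeros. Call $B$ {\em regular} if the differentials of $v_1$ and $v_N$ are
independent at every common zero of these two forms in $\CP^2$. Then $Z_B$ is
finite. A general $B$ is regular. Indeed, this condition is open, and it holds if
the entries $B_{ii}$, $B_{i,i+1}$ are products of general linear forms and all other
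entries are zero: in this case $v_1=\pm\prod B_{i,i+1}$ and $v_N=\pm\prod B_{ii}$.

\begin{lemma}
\label{line}
In the situation of the second reduction, let $B$ be regular and
$I(B;r')_{d-2}=S_{d-2}$. Then for any line $L=\{\ell=0\}$ in $\CP^2$, the
codimension of $I(B;\ell r')_{d-1}$ in $S_{d-1}$ is at most $|Z_B\cap L|$.
\end{lemma}

{\em Proof.} The ideal $I(B;\ell r')$ contains all $v_j$ and the ideal $\ell\,
I(B;r')$, hence also the space $\ell S_{d-2}$. So it is enough to show that any
form of degree $d-1$ on $L$ vanishing on $Z_B\cap L$ is a combination of the forms
$v_j|_L$. By regularity, the map of sheaves
$$
(v_1,\dots,v_N):\ \bigoplus_j\OO_L(m_{Nj}-1)\to\OO_L(d-1)(-Z_B\cap L)
$$
is surjective. Let ${\mathcal K}$ be its kernel, a bundle of rank $N-1$. The rows of
$B$ define a map $\bigoplus_{i<N}\OO_L(s_N-s_i-1)\to{\mathcal K}$, which is an
isomorphism outside the finite set $Z_B\cap L$. Since $s_N-s_i-1\ge-1$, we get
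$H^1(L,{\mathcal K})=0$. Thus our map is surjective on global sections. \quad $\Box$

\begin{lemma}
\label{slack}
For any indecomposable type of degree $d\ge0$, a general matrix $A$ satisfies
$I(A)_{d-1}=S_{d-1}$.
\end{lemma}

{\em Proof.} The condition is Zariski open, so we need only one such matrix. Use
induction on $N+d$, the case $N=1$ being trivial. If some $m_{ij}$ is zero, apply
(\ref{schur}). Otherwise apply Lemma~\ref{line} to a general matrix $(B;r')$ and a
line missing $Z_B$. \quad $\Box$

\begin{lemma}
\label{pencil}
In the situation of the second reduction, there are a matrix $B$ and a
two-dimensional vector space $\Pi$ of rows such that $\det(B;r)\ne0$ and
$I(B;r)_d=S_d$ for {\em all} $r\in\Pi\sm0$.
\end{lemma}

{\em Proof.} Take a general $(B;r')$. Then $B$ is regular, $\det(B;r')\ne0$, and
$I(B;r')_{d-2}=S_{d-2}$ by Lemma~\ref{slack}. Choose a point $o\in\CP^2$ such that
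no line through it contains two points of $Z_B$, and set $\Pi_0=\{\ell r':\ell\in
S_1,\ \ell(o)=0\}$. By Lemma~\ref{line}, all $r\in\Pi_0\sm0$ satisfy
\begin{equation}
\label{almost}
\det(B;r)\ne0,\qquad \dim S_{d-1}/I(B;r)_{d-1}\le1 .
\end{equation}
These conditions are open and the line $\PP(\Pi_0)$ is compact, so they hold also
on $\Pi\sm0$ for any plane $\Pi$ close to $\Pi_0$.

At a point $z\in Z_B$ the differential of the form $\det(B;r)$ equals $\sum
r_j(z)\,dv_j(z)$. The values $r_j(z)$ are arbitrary, and $dv_1(z)$, $dv_N(z)$ are
independent. Hence the rows $r$ for which this differential vanishes form a
subspace of codimension $2$. Choose $\Pi$ close to $\Pi_0$ and meeting each of these
finitely many subspaces only at $0$.

Let $r\in\Pi\sm0$ and $I=I(B;r)$. The space $I_{d-1}$ contains all
$v_jS_{m_{Nj}-1}$ and the partial derivatives of $\det(B;r)$. Therefore its
elements have no common zeros in $\CP^2$, and the same is true for $I_d$. Let
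$\lambda$ be a linear functional on $S_d$ vanishing on $I_d$. By (\ref{almost}), the
map $S_1\to(S_{d-1}/I_{d-1})^*$, $\ell\mapsto\lambda(\ell\,\cdot\,)$, has at least a
two-dimensional kernel. So $\lambda$ annihilates all forms vanishing at a certain
point of $\CP^2$, that is, $\lambda$ is a multiple of the evaluation at this point.
Since this point is not a common zero of $I_d$, we have $\lambda=0$. \quad $\Box$

\subsection{Proof of Proposition \protect\ref{irred}.}

We use induction on $N$. For $N=1$ the map (\ref{det}) is the identity. Let
$N\ge2$, and suppose first that some $m_{ij}$ is zero. The factor $\pm A_{ij}$ in
(\ref{schur}) can be absorbed in a row of $A^\flat$. So the part of a fiber lying in
$\{A_{ij}\ne0\}$ is the product of $\C^*$, a vector space, and a fiber for the
smaller type. In a general fiber this part is dense by a dimension count, and the
assertion follows.

Now suppose that no $m_{ij}$ is zero, and take $B$ and $\Pi$ from
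Lemma~\ref{pencil}. The map (\ref{det}) is a submersion at all points $(B;r)$,
$r\in\Pi\sm0$; in particular it is dominant. Let ${\mathcal A}$ be the integral
closure of the ring $\C[S_d]$ in the field of rational functions on $\M=\M(s,t)$.
It is contained in $\C[\M]$, so that the map (\ref{det}) decomposes as
$$
\M\stackrel{\alpha}{\longrightarrow}Y={\rm Spec}\,{\mathcal A}
\stackrel{\beta}{\longrightarrow}S_d .
$$
Here $Y$ is irreducible and normal, and $\beta$ is finite. The general fiber of
$\alpha$ is irreducible, because $\C(Y)$ is algebraically closed in $\C(\M)$. It
remains to prove that $\deg\beta=1$.

The ring ${\mathcal A}$ is invariant under the rescaling of the last row, and hence
is graded. Thus $\beta$ induces a finite map $\bar\beta:\bar Y\to\PP(S_d)$ of the
same degree, where $\bar Y={\rm Proj}\,{\mathcal A}$ is an irreducible normal
projective variety. The map $r\mapsto\det(B;r)$ is linear and injective on $\Pi$, so
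it takes $\PP(\Pi)$ isomorphically onto a line $\Lambda\subset\PP(S_d)$. The image
$\Gamma$ of $\PP(\Pi)$ in $\bar Y$ is a section of $\bar\beta$ over $\Lambda$.

By the submersion property, a local holomorphic section of $\bar\beta$ passes
through every point of $\Gamma$. A normal variety is locally irreducible, so the
image of this local section is a neighborhood of the point. Therefore $\bar\beta$ is
a local isomorphism at all points of $\Gamma$, and $\Gamma$ is open and closed in
$\bar\beta^{-1}(\Lambda)$. On the other hand, the preimage of {\em any} line under a
surjective morphism of an irreducible projective variety to a projective space is
connected, see \cite[Theorem~2.1]{FL}. Hence $\bar\beta^{-1}(\Lambda)=\Gamma$, and
$\deg\bar\beta=1$. \quad $\Box$

\subsection{Proof of Theorem \protect\ref{systems}.}

By \S~\ref{results} we may assume that the type is indecomposable. If $d$ is odd or
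negative, then $\E_d$ and $\E(s,t)$ are empty. Otherwise, by
Proposition~\ref{irred} and generic smoothness, there is a dense Zariski open set
$W\subset S_d$ over which the map (\ref{det}) is a surjective submersion with
connected fibers. By Theorem~\ref{scalar}, $\E_d$ is a non-empty connected open set.
A proper complex subvariety cannot separate it, so $\E_d\cap W$ is also non-empty
and connected. Then the same is true for the preimage of $\E_d\cap W$, which is
dense in $\E(s,t)$. \quad $\Box$

\section{Proof of Theorem \protect\ref{real}}
\label{proofthree}

The first row $(P,Q)$ of a matrix from $\RR(2,m)$ defines the form $P+iQ\in\E_m$.
For a fixed first row, the second rows giving a positive determinant form a convex
set containing $(-Q,P)$. The case of negative determinants is similar. So statement
a) follows from Theorem~\ref{scalar}. Let us prove b).

\subsection{Matrices and line bundles.}

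We use the following classical correspondence, see \cite{vinnikov} and
\cite[Proposition~3.1]{beauville}. Let $C=\{f=0\}$ be a non-singular plane curve of
degree $N$ and genus $g$ over a field $k$. If $A$ is an $N\times N$ matrix of linear
forms over $k$ with $\det A\in k^*f$, then the cokernel of the map
$A:\OO(-2)^N\to\OO(-1)^N$ is a line bundle $\LL$ on $C$ with $\deg\LL=g-1$ and
$h^0(\LL)=0$. Any such line bundle defined over $k$ arises in this way. It determines
$A$ up to the action of $GL(N,k)\times GL(N,k)$: the columns of $A$ form a basis of
the relations with linear coefficients among the elements of a basis of
$H^0(\LL(1))$.

In particular, the matrices whose determinants define non-singular complex curves
are dense in $\RR(N,1)$. For such a matrix the curve $C$ has no real points, so $N$
is even, and all real divisors on $C$ have the form $D+\bar D$. Hence
$g-1=N(N-3)/2$ is even, and $N$ is divisible by $4$. From now on we assume this.
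Then $\RR(N,1)$ contains the sum of $N/4$ Moisil--Teodorescu symbols.

Let $U\subset V_N$ be the set of positive forms defining non-singular complex
curves. It is connected. Indeed, the cone of positive forms is convex, and a
singular curve from this cone has at least two (conjugate) singular points, which is
a condition of codimension $\ge2$.

Fix $f\in U$ and write $g-1=2r$. The classes of real line bundles of degree $g-1$ on
$C$ form the image $J$ of the map $\Pic^r(C)\to\Pic^{g-1}(C)$,
$\LL\mapsto\LL\otimes\bar\LL$. This is a torus of real dimension $g$, a component of
the real part of $\Pic^{g-1}(C)$. Let $J_i\subset J$ be the set of bundles with
$h^0=i$.

\begin{lemma}
\label{theta}
The set $J_0$ is non-empty and connected.
\end{lemma}

{\em Proof.} The curve $C$ is not hyperelliptic. By Martens' theorem
\cite[Ch.~IV, \S~5]{ACGH}, for $i\ge2$ the bundles with $h^0\ge i$ form a subvariety
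of dimension $\le g-2i$ in $\Pic^{g-1}(C)$. Hence $J_0\cup J_1$ is a connected open
subset of $J$. Also, the divisors with $h^0\ge2$ form a subvariety of codimension
$\ge2$ in $\Sym^{g-1}C$. By Riemann's singularity theorem \cite[Ch.~VI]{ACGH}, the
bundles with $h^0=1$ constitute the smooth part of the theta divisor, and the Abel
map is an isomorphism over this part. Therefore $J_1$ is a closed smooth
hypersurface in $J_0\cup J_1$. It is homeomorphic to the complement of a closed
semialgebraic set of codimension $\ge2$ in the real part of $\Sym^{g-1}C$.

This real part is the $r$-th symmetric power of the quotient of $C$ by the complex
conjugation. The conjugation acts freely and reverses the orientation, so the
quotient is a connected non-orientable surface. Its symmetric power is a connected
non-orientable manifold, and hence so is $J_1$. But the torus $J$ is orientable. Thus
$J_1$ is a connected {\em one-sided} hypersurface, and its punctured tubular
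neighborhood is connected. This neighborhood meets every component of $J_0$.
\quad $\Box$

\subsection{There are at most four components.}

Set $G=GL(N,\R)\times GL(N,\R)$. Let $\Omega$ be the union of the $G$-translates of
one component of $\RR(N,1)$. Since $G$ has four components, it is enough to show that
$\Omega=\RR(N,1)$. Any pair $(f,\LL)$ with $f\in U$ and $\LL\in J_0$ determines a
$G$-orbit in $\RR(N,1)$, and the union of these orbits is dense. Each of them lies
either in $\Omega$ or in its complement. Let us check that this alternative is
locally constant.

Take a large integer $e$ and write $\LL=\OO_C(e)(-E)$, where $E\subset C$ is a finite
set invariant under the conjugation and $|E|>2g-2$. The real sections of $\LL(i)$ are
the real forms of degree $e+i$ vanishing on $E$, taken modulo $f$. Move slightly the
form $f$ and the invariant set $E$ on the curve $f=0$. The condition $h^0(\LL)=0$ is
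preserved. So the dimensions $N$ and $2N$ of the spaces $H^0(\LL(1))$ and
$H^0(\LL(2))$ stay constant, and the multiplication $V_1\otimes H^0(\LL(1))\to
H^0(\LL(2))$ stays surjective. Hence its kernel varies continuously, and the matrix
$A$ can be chosen continuously in $(f,E)$.

For fixed $f$ the Abel map is a submersion in degree $|E|$, so moving $E$ we get all
nearby points of $J_0$. By Lemma~\ref{theta}, our alternative depends only on $f$.
Further, the set $E$ can follow any small motion of the non-singular curve $C$. So
the alternative is locally constant on the connected set $U$. Thus $\Omega$ is dense
in $\RR(N,1)$ and, being closed, coincides with it.

\subsection{There are at least four components.}

One invariant of a matrix $A\in\RR(N,1)$ is the sign of $\det A$. To define another,
consider the path $A(\cos u,\sin u,0)\,A(1,0,0)^{-1}$, $0\le u\le\pi$, which joins
$1$ with $-1$ in $GL^+(N,\R)$. Its lifting to the universal covering group, starting
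at the unit, ends at one of the two elements $\pm e_1\cdots e_N\in{\rm Spin}(N)$. The
right multiplication of $A$ by a reflection changes the first invariant and does not
change this path. The left multiplication by the reflection in $e_1^\perp$ changes
both invariants, because $e_1$ anticommutes with $e_1\cdots e_N$ for even $N$. So all
four pairs of values occur, and Theorem~\ref{real} is proved. \quad $\Box$

\section{Problems}
\label{problems}

{\bf Problem 1.} Is the space of complex elliptic forms of degree $2k$ in $n\ge4$
variables connected?

For $k\le2$ the whole of Theorem~\ref{scalar} holds for all $n\ge3$, for an
elementary reason. The argument $\theta$ of $f$ is single-valued on $\RP^{n-1}$, so the
restriction of $f$ to any real line has $k$ roots in each half-plane. Along this line
$\theta$ is a difference of two increasing functions, each with total increment
$k\pi$. Hence $\max\theta-\min\theta<k\pi\le2\pi$, and $f$ is joined by a segment of
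elliptic forms with $e^{ic}|\xi|^{2k}$, where $c=(\max\theta+\min\theta)/2$. The first
case not covered is that of sextics in four variables. The argument of
\S~\ref{proofone} makes sense in any dimension, but Proposition~\ref{realize} is
proved only for curves.
\medskip

{\bf Problem 2.} Find the components of $\RR(N,m)$ for $N\ge3$ and $m\ge2$, and of the
spaces of real systems with unequal orders. Proposition~\ref{irred} does not decide
this, since the real part of an irreducible variety can be disconnected.
\medskip

{\bf Problem 3.} Calculate the groups $\pi_1$, $\pi_2$ and $\pi_3$ of the spaces
$\E(s,t)$. They are needed to extend the Corollary of \S~\ref{results} to systems on
arbitrary $3$-manifolds.

\end{document}
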